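# Unstable Adams operations on $p$-local compact groups by rescaling torus orbits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Junod, Levi and Libman proved that an open subgroup of $\mathbb Z_p^\times$ acts on every $p$-local compact group by unstable Adams operations. We give a short proof without cohomology. On both the Sylow subgroup and the linking system, the operation of degree $\zeta$ comes from the formula $axb\mapsto a^\zeta xb^\zeta$, where $a,b$ lie in the maximal torus and $x$ represents a two-sided torus orbit. We also show that any two such actions agree on an open subgroup.

## 1. Introduction

### The statement

Fix a prime $p$ and put $\Gamma_k=\{\zeta\in\mathbb Z_p^\times:\zeta\equiv1 \bmod p^k\}$. If $g$ is a group element of $p$-power order, $g^\zeta$ means $g^n$ for any integer $n$ congruent to $\zeta$ modulo that order.

Let $\mathcal G=(S,\mathcal F,\mathcal L)$ be a $p$-local compact group [BLO1]. The group $S$ has a normal subgroup $T\cong(\mathbb Z/p^\infty)^r$ of $p$-power index, its *maximal torus*.

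The category $\mathcal F$ is a saturated fusion system over $S$. Its objects are the subgroups of $S$. Its morphisms are injective homomorphisms and are closed under restriction. They include the conjugations $c_g\colon P\to Q$ for $g\in N_S(P,Q)=\{g\in S:gPg^{-1}\le Q\}$. A subgroup $P$ is *centric* if $C_S(P')=Z(P')$ for every $P'$ isomorphic to $P$ in $\mathcal F$. Overgroups of centric subgroups are centric.

The centric linking system $\mathcal L$ is a category whose objects are the centric subgroups. It has a functor $\varphi\mapsto[\varphi]$ to $\mathcal F$ which is the inclusion on objects, and we call $\varphi$ a *lift* of $[\varphi]$. As in [JLL] and [BLO2], it comes equipped with lifts $\hat g\in\mathcal L(P,Q)$ of the maps $c_g$, for $g\in N_S(P,Q)$. These satisfy $\hat g\circ\hat h=\widehat{gh}$, and $\hat1\colon P\to P$ is the identity. The remaining axioms are:

- **(A)** For centric $P,Q$, the lifts of any $f\in\mathcal F(P,Q)$ form a single free orbit of $Z(P)$, acting by $\varphi\mapsto\varphi\circ\hat z$.
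- **(C)** $\varphi\circ\hat g=\widehat{[\varphi](g)}\circ\varphi$ for $\varphi\in\mathcal L(P,Q)$ and $g\in P$.

For $\psi\in\operatorname{Aut}(S)$ and $f\colon P\to Q$, write $\psi_*f=\psi f\psi^{-1}\colon\psi(P)\to\psi(Q)$. Call $\psi$ *fusion preserving* if $\psi_*$ preserves $\mathcal F$.

An *unstable Adams operation of degree $\zeta$* is a pair $(\psi,\Psi)$. Here $\psi$ is a fusion preserving automorphism of $S$ with $\psi(t)=t^\zeta$ for $t\in T$, and $\Psi$ is an automorphism of $\mathcal L$ with
$$\Psi(P)=\psi(P),\qquad[\Psi(\varphi)]=\psi_*[\varphi],\qquad\Psi(\hat g)=\widehat{\psi(g)}.$$
The operation is *normal* if $\psi$ induces the identity on $S/T$. The operations form a group $\operatorname{Ad}(\mathcal G)$ under composition.

**Theorem** ([JLL, Theorems A and 4.1]). *For every $p$-local compact group $\mathcal G$ and all sufficiently large $k$, there is a group homomorphism*
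$$\Gamma_k\longrightarrow\operatorname{Ad}(\mathcal G),\qquad\zeta\longmapsto(\psi_\zeta,\Psi_\zeta),$$
*such that $(\psi_\zeta,\Psi_\zeta)$ is a normal operation of degree $\zeta$.*

This contains both parts of [JLL, Theorem 4.1], the first part being the homomorphism $\zeta\mapsto\psi_\zeta$. Both homomorphisms are injective when $T\ne1$.

### Previous proofs

Junod, Levi and Libman [JLL] first construct $\psi_\zeta$ using the extension class of $S$ in $H^2(S/T;T)$. They then define $\Psi_\zeta$ using representatives of morphisms modulo $S$. Most of their proof shows that this definition is independent of choices and respects composition. This requires functions $\lambda_\varphi\colon N_S(P)\to N_S(Q)$, which record how to move group elements past the representatives.

Levi and Libman [LL2, §§6–7] later gave a second construction, using extensions of categories and their cohomology. Their theorem, stated under the hypothesis $C_S(T)=T$, realizes every degree in $\Gamma_m$, where $p^m$ is the order of an extension class attached to $\mathcal L$. An individual fusion preserving automorphism can also be lifted to $\mathcal L$ by the uniqueness theorem for linking systems [LL1], which is a much deeper result.

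### What is new

We take representatives modulo the two-sided action of $T$ instead of $S$. The group $T\times T$ is abelian, and each of its subgroups, in particular each stabilizer, is closed under $\zeta$-th powers. Hence $axb\mapsto a^\zeta xb^\zeta$ is automatically well defined, and is automatically an action of $\mathbb Z_p^\times$. Each identity required of it can then be checked in one line.

This removes the extension theory of groups and of categories, the functions $\lambda_\varphi$, and the diagram chase for independence of choices. We also do not need the fact that morphisms in $\mathcal L$ are monomorphisms and epimorphisms.

We keep two ideas from [JLL]: work first on a subcategory with finitely many conjugacy classes of objects, and take $\zeta$ so close to $1$ that finitely many things are fixed. No result of [JLL] is used in the proof.

Section 4, which is not part of the proof, shows that the homomorphism in the Theorem is unique near $1$.

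### The quoted input

We quote three basic facts about a saturated fusion system, due to Broto, Levi and Oliver. They involve neither linking systems nor Adams operations, and they are also taken as given in [JLL] and [LL2].

- **(F1)** [BLO1, Lemma 2.5] For all $P,Q\le S$, the group $\operatorname{Inn}(Q)$ has finitely many orbits on $\mathcal F(P,Q)$.
- **(F2)** [BLO1, Definition 3.1, Lemma 3.2] There is an inclusion-preserving operator $P\mapsto P^\bullet$ on subgroups of $S$ with $P\le P^\bullet=(P^\bullet)^\bullet$. The subgroups with $P=P^\bullet$, which we call *closed*, form finitely many $S$-conjugacy classes.
- **(F3)** [BLO1, Proposition 3.3] Each $f\in\mathcal F(P,Q)$ extends to a unique $f^\bullet\in\mathcal F(P^\bullet,Q^\bullet)$.

Uniqueness in (F3), applied with target $S$, gives $(c_g)^\bullet=c_g$. Hence $N_S(P,Q)\subseteq N_S(P^\bullet,Q^\bullet)$ and $C_S(P)=C_S(P^\bullet)$. In particular, conjugates of closed subgroups are closed. Let $\mathcal F^\bullet\subseteq\mathcal F$ and $\mathcal L^\bullet\subseteq\mathcal L$ be the full subcategories on the closed objects.

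## 2. Three lemmas

A statement holds *for $\zeta$ near $1$* if it holds for all $\zeta$ in some $\Gamma_k$. Finitely many such statements hold simultaneously for $\zeta$ near $1$.

**Lemma 1 (rescaling).** *Let $A$ be an abelian group whose elements have $p$-power order, and let $X$ be an $A$-set. There is an action $\zeta\mapsto\sigma_\zeta$ of $\mathbb Z_p^\times$ on $X$, preserving each $A$-orbit, such that*

- **(R1)** *$\sigma_\zeta(ax)=a^\zeta\sigma_\zeta(x)$ for all $a\in A$ and $x\in X$;*
- **(R2)** *each $x\in X$ is fixed by $\sigma_\zeta$ for $\zeta$ near $1$.*

*Proof.* Choose a point $x_0$ in each orbit and put $\sigma_\zeta(ax_0)=a^\zeta x_0$. If $ax_0=bx_0$, then $a^{-1}b$ fixes $x_0$, and so does its power $a^{-\zeta}b^\zeta$. Thus $\sigma_\zeta$ is well defined. The identities $(a^\eta)^\zeta=a^{\zeta\eta}$ and $(ab)^\zeta=a^\zeta b^\zeta$ show that we have an action satisfying (R1). Finally, $ax_0$ is fixed whenever $\zeta\equiv1$ modulo the order of $a$. ∎

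We will take $A=T\times T$. Since $T$ is abelian, this group acts on $S$ by $g\mapsto agb$. It also acts on the set of all morphisms of $\mathcal F^\bullet$, and on that of $\mathcal L^\bullet$. For $\alpha\colon P\to Q$, we let
$$a\alpha b\colon b^{-1}Pb\longrightarrow aQa^{-1}$$
be $c_a\circ\alpha\circ c_b$ in the first case and $\hat a\circ\alpha\circ\hat b$ in the second. For $a,b,t\in T$ we have
$$(a\beta t^{-1})\circ(t\alpha b)=a(\beta\circ\alpha)b,$$
and in $\mathcal L^\bullet$ we have $[a\alpha b]=a[\alpha]b$.

**Lemma 2 (finiteness).** *Let $\mathcal C$ be $\mathcal F^\bullet$ or $\mathcal L^\bullet$. There is a finite set $M$ of morphisms of $\mathcal C$ such that every morphism has the form $a\mu b$, and every composable pair has the form $(a\nu t^{-1},\,t\mu b)$ with $\nu\circ\mu$ defined. Here $\mu,\nu\in M$ and $a,b,t\in T$.*

*Proof.* The group $Q$ has finitely many orbits on $\mathcal C(P,Q)$. For $\mathcal F^\bullet$ this is (F1). It follows for $\mathcal L^\bullet$, because by (A) and (C) all lifts of a given map lie in one $Q$-orbit. So the finite-index subgroup $Q\cap T$ also has finitely many orbits.

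By (F2) and the finiteness of $S/T$, there is a finite set $\mathcal P$ of representatives for the $T$-conjugacy classes of objects. Let $M$ consist of representatives for the $(Q\cap T)$-orbits on $\mathcal C(P,Q)$, for all $P,Q\in\mathcal P$.

Conjugating its target into $\mathcal P$, we see that a morphism with source in $\mathcal P$ has the form $a\nu$ with $a\in T$ and $\nu\in M$. Hence an arbitrary morphism $\alpha$ has the form $t\mu b$. If $\beta\circ\alpha$ is defined, then the source of $\beta t$ is the target of $\mu$, which lies in $\mathcal P$. So $\beta t=a\nu$ for some $a$ and $\nu$. ∎

The last lemma passes from $\mathcal L^\bullet$ to $\mathcal L$. It is a variant of [JLL, Proposition 1.12], which we prove directly from (A).

**Lemma 3 (closure).** *For each $\varphi\in\mathcal L(P,Q)$ there is a unique $\varphi^\bullet\in\mathcal L(P^\bullet,Q^\bullet)$ with $\varphi^\bullet\circ\hat1=\hat1\circ\varphi$ in $\mathcal L(P,Q^\bullet)$. This defines a faithful functor $\mathcal L\to\mathcal L^\bullet$. It sends $\hat g$ to $\hat g$, and maps the lifts of each $f\in\mathcal F(P,Q)$ bijectively onto the lifts of $f^\bullet$.*

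*Proof.* Put $Z=Z(P)=C_S(P)=C_S(P^\bullet)=Z(P^\bullet)$. Consider the maps
$$\{\text{lifts of }f\}\xrightarrow{\ \hat1\circ-\ }\{\text{lifts of }f^\bullet|_P\colon P\to Q^\bullet\}\xleftarrow{\ -\circ\hat1\ }\{\text{lifts of }f^\bullet\}.$$
By (A), each of the three sets is a single free $Z$-orbit. Both maps are $Z$-equivariant, the second because $\hat z\circ\hat1=\hat1\circ\hat z$. So both are bijections.

By (F3), any solution $\alpha$ of $\alpha\circ\hat1=\hat1\circ\varphi$ must lift $[\varphi]^\bullet$. This gives existence, uniqueness and the bijection. Uniqueness gives functoriality and $(\hat g)^\bullet=\hat g$. Faithfulness follows from the bijection, since $f\in\mathcal F(P,Q)$ is determined by $f^\bullet$. ∎

## 3. Proof of the Theorem

We impose finitely many conditions on $\zeta$, each valid near $1$, and take $k$ so large that all of them hold on $\Gamma_k$. The letters $a,b,t$ denote elements of $T$.

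**Step 1: the group $S$.** Apply Lemma 1 to the $(T\times T)$-set $S$. We obtain an action $\zeta\mapsto\psi=\psi_\zeta$ by permutations which preserve each coset of $T$ and satisfy $\psi(agb)=a^\zeta\psi(g)b^\zeta$.

Choose a set $R\ni1$ of representatives for $S/T$. For $\zeta$ near $1$, $\psi$ fixes the finitely many products $xy$ with $x,y\in R$, and in particular the elements of $R$. Any two elements of $S$ can be written as $ax$ and $yb$ with $x,y\in R$, and
$$\psi(ax\cdot yb)=a^\zeta xy\,b^\zeta=\psi(ax)\,\psi(yb).$$
So $\psi$ is an automorphism of $S$. It is the $\zeta$-th power map on $T$ and induces the identity on $S/T$.

**Step 2: the fusion system.** We first show that
$$\text{each morphism $f\colon P\to Q$ of $\mathcal F$ satisfies $\psi_*f=f$ for $\zeta$ near $1$.}\tag{$*$}$$
The subgroup $D=\{d\in P\cap T:f(d)\in T\}$ has finite index in $P$, so $P=DE$ for a finite set $E$. For $\zeta$ near $1$, $\psi$ fixes $E\cup f(E)$ pointwise. Then $\psi(P)=P$, and
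$$\psi(f(de))=f(d)^\zeta f(e)=f(\psi(de))\qquad(d\in D,\ e\in E).$$
The same argument applied to $\mathrm{id}_Q$ gives $\psi(Q)=Q$ for $\zeta$ near $1$. This proves $(*)$.

Thus, for $\zeta$ near $1$, $\psi_*$ fixes every $\mu$ in the finite set given by Lemma 2 for $\mathcal F^\bullet$. Then $\psi_*(a\mu b)=a^\zeta\mu b^\zeta$, so $\psi_*$ maps $\mathcal F^\bullet$ onto itself. Every morphism of $\mathcal F$ is a restriction of one in $\mathcal F^\bullet$, so $\psi$ and $\psi^{-1}$ are fusion preserving.

In particular, $\psi$ permutes the centric subgroups and the closed subgroups. Since $P^\bullet$ is the smallest closed subgroup containing $P$, we get $\psi(P^\bullet)=\psi(P)^\bullet$. Then (F3) gives $\psi_*(f^\bullet)=(\psi_*f)^\bullet$.

**Step 3: the category $\mathcal L^\bullet$.** Apply Lemma 1 to the $(T\times T)$-set of morphisms of $\mathcal L^\bullet$. We obtain an action $\zeta\mapsto\Psi=\Psi_\zeta$ by permutations with $\Psi(a\alpha b)=a^\zeta\Psi(\alpha)b^\zeta$.

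Let $M$ be the finite set given by Lemma 2 for $\mathcal L^\bullet$. By (R2) and $(*)$, the following hold for $\zeta$ near $1$:

- $\Psi$ fixes every member of $M$ and every composite of two members of $M$;
- $\psi_*$ fixes $[\mu]$ for every $\mu\in M$;
- $\psi$ fixes every $h\in S$ such that some member of $M$ has the form $\hat h$.

The last condition involves only finitely many $h$, because $\hat h\colon P\to Q$ determines $h$. Indeed, if $\hat g=\hat h$, then $z=g^{-1}h\in C_S(P)=Z(P)$ and $\hat g\circ\hat z=\hat g$, so $z=1$ by (A).

There are three identities to check.

*Projection to $\mathcal F$.* For $\alpha=a\mu b$,
$$[\Psi(\alpha)]=a^\zeta[\mu]b^\zeta=\psi_*[\alpha].$$
In particular, $\Psi$ sends morphisms $P\to Q$ to morphisms $\psi(P)\to\psi(Q)$.

*Elements of $S$.* If $\hat g=a\mu b$, then $\mu=\hat h$ with $g=ahb$. So
$$\Psi(\hat g)=a^\zeta\,\hat h\,b^\zeta=\widehat{\psi(g)}.$$
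In particular, $\Psi$ preserves identity morphisms.

*Composition.* For a composable pair $\beta=a\nu t^{-1}$ and $\alpha=t\mu b$,
$$\Psi(\beta)\circ\Psi(\alpha)=(a^\zeta\nu t^{-\zeta})\circ(t^\zeta\mu b^\zeta)=a^\zeta(\nu\circ\mu)b^\zeta=\Psi(\beta\circ\alpha).$$

So $\Gamma_k$ acts on $\mathcal L^\bullet$ by automorphisms with all the required properties.

**Step 4: the category $\mathcal L$.** Let $\varphi\in\mathcal L(P,Q)$ lift $f$. Then $\Psi(\varphi^\bullet)$ lifts $\psi_*(f^\bullet)=(\psi_*f)^\bullet$. By Lemma 3 there is a unique lift of $\psi_*f$, which we call $\Psi(\varphi)$, such that
$$\Psi(\varphi)^\bullet=\Psi(\varphi^\bullet).$$
This extends the previous definition, since $\varphi^\bullet=\varphi$ in $\mathcal L^\bullet$. Consider the identities
$$\Psi(\chi\circ\varphi)=\Psi(\chi)\circ\Psi(\varphi),\qquad\Psi(\hat g)=\widehat{\psi(g)},\qquad\Psi_\zeta\Psi_\eta(\varphi)=\Psi_{\zeta\eta}(\varphi),\qquad\Psi_1(\varphi)=\varphi.$$
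Each compares two morphisms with the same source and target. By Step 3, each holds after applying the faithful functor $(-)^\bullet$. Hence they hold in $\mathcal L$.

Thus $\Psi_\zeta$ is an automorphism of $\mathcal L$ with inverse $\Psi_{\zeta^{-1}}$. The pair $(\psi_\zeta,\Psi_\zeta)$ is a normal operation of degree $\zeta$, and $\zeta\mapsto(\psi_\zeta,\Psi_\zeta)$ is a homomorphism. ∎

## 4. Complement: uniqueness near 1

The next result shows that, near $1$, our operations do not depend on the chosen representatives and coincide with those of [JLL]. A related result is in [LL2, §5]: when $C_S(T)=T$, two geometric operations of the same degree have homotopic powers.

**Proposition.** *Any two homomorphisms $\Gamma_k\to\operatorname{Ad}(\mathcal G)$ that send each $\zeta$ to an operation of degree $\zeta$ agree for $\zeta$ near $1$.*

*Proof.* We use the standard fact that the $n$-th powers of the elements of $\Gamma_l$ include all $\zeta$ near $1$, for any $l$ and any $n\ge1$.

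Let $A$ and $X$ be as in Lemma 1, with finitely many orbits. We claim that any action $\sigma$ of $\Gamma_k$ on $X$ satisfying (R1) also satisfies (R2). The action permutes the finitely many $A$-orbits, so after increasing $k$ we may assume that $k\ge1$ and that it preserves each of them.

Fix $x\in X$, with stabilizer $A_x$, and write $\sigma_\zeta(x)=u_\zeta x$ with $u_\zeta\in A/A_x$. Put $\eta=1+p^k$. The equation $\sigma_\zeta\sigma_\eta(x)=\sigma_\eta\sigma_\zeta(x)$ says that $u_\eta^\zeta u_\zeta=u_\zeta^\eta u_\eta$, that is,
$$u_\zeta^{p^k}=u_\eta^{\zeta-1}.$$
The right side is $1$ for all $\zeta$ in some $\Gamma_l$ with $l\ge k$. For such $\zeta$ we have $u_\zeta^\zeta=u_\zeta$, so $\sigma_\zeta^n(x)=u_\zeta^nx$ for all $n\ge1$. Hence $\zeta^{p^k}$ fixes $x$ for every $\zeta\in\Gamma_l$, which proves the claim.

It follows that any two actions satisfying (R1) agree near $1$, since near $1$ both fix a finite set of orbit representatives.

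Now compare a homomorphism $\zeta\mapsto(\psi'_\zeta,\Psi'_\zeta)$ with the one constructed in Section 3. Taking $X=S$ gives $\psi'_\zeta=\psi_\zeta$ near $1$. For such $\zeta$, the functor $\Psi'_\zeta$ preserves $\mathcal L^\bullet$. It satisfies (R1) on morphisms, because $\Psi'_\zeta(\hat t)=\widehat{t^\zeta}$ for $t\in T$. So $\Psi'_\zeta=\Psi_\zeta$ on $\mathcal L^\bullet$ for $\zeta$ near $1$.

Finally, for any morphism $\varphi$ of $\mathcal L$, apply $\Psi'_\zeta$ to $\varphi^\bullet\circ\hat1=\hat1\circ\varphi$. Uniqueness in Lemma 3 gives
$$\Psi'_\zeta(\varphi)^\bullet=\Psi'_\zeta(\varphi^\bullet)=\Psi_\zeta(\varphi^\bullet)=\Psi_\zeta(\varphi)^\bullet,$$
and faithfulness gives $\Psi'_\zeta(\varphi)=\Psi_\zeta(\varphi)$. ∎
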